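\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{b\mathcal{H}}
\newcommand{\cc}{\curvearrowright}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Almost Invariant Vectors and the Bohr Compactification]{Almost Invariant Vectors and the Bohr Compactification: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chase, Hann-Caruthers and Tamuz showed that an orthogonal or unitary representation of a finitely generated group has almost invariant vectors exactly when the group fixes a nonzero point in the Bohr compactification of the Hilbert space. We prove this in about a page, using a geometric series in each direction and the fact that a vector space has a basis. The proof needs no compactness, no orthogonalization and no closed range theorem, and it applies to all countable groups.
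\end{abstract}

\maketitle

\section{Introduction}

Let $G \cc^\pi \cH$ be an orthogonal or unitary representation of a discrete group. Whether $\pi$ has almost invariant vectors is the question underlying both amenability and property (T) (see, e.g., \cite{BHV}). It is a question about the norm of $\cH$, and yet Chase, Hann-Caruthers and Tamuz \cite{CHT} showed that, for finitely generated $G$, the answer depends only on the action of $G$ on the additive group of $\cH$.

Their criterion is stated in terms of the {\em Bohr compactification} $\bH$. This is the group of all additive maps $\varphi \colon \cH \to \T = \R/\Z$, continuous or not, with the $G$-action
\[
  [g\varphi](w) = \varphi(\pi_g^{-1}w).
\]
In this note we give a shorter and more elementary proof of that criterion.

\subsection{Main result}
A sequence $(u_n)_n$ of unit vectors is {\em almost invariant} if $\|\pi_g u_n - u_n\| \to 0$ for every $g \in G$. When there is such a sequence we say that $\pi$ has almost invariant vectors.

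\begin{theorem}
\label{thm:main}
Let $G \cc^\pi \cH$ be an orthogonal or unitary representation of a countable group. Then $G$ fixes a nonzero point of $\bH$ if and only if $\pi$ has almost invariant vectors.
\end{theorem}

For $G$ finitely generated and $\cH$ separable this is \cite[Theorem 1]{CHT}. Our proof has no use for either assumption. In particular, the main application in \cite{CHT} extends to countable groups: if an additive bijection $\xi$ intertwines two representations, then $\varphi \mapsto \varphi \circ \xi$ matches their nonzero fixed points, and so both have almost invariant vectors or neither does.

\subsection{Proof sketch and earlier work}
The harder direction is the construction of a fixed point. In \cite{CHT} one first sets aside the case of an invariant vector. Weak compactness and an approximate Gram--Schmidt process then yield an orthonormal almost invariant sequence. This sequence is rescaled, the fixed point is obtained as the limit of a subnet in the compact group $\bH$, and orthogonality shows that the limit does not vanish on a certain series formed from the sequence.

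We keep from \cite{CHT} the rescaling and the idea of testing against a series, and discard the other steps. If $(u_n)_n$ becomes invariant quickly enough, then every difference $\pi_g w - w$ lies in the linear subspace
\[
  W = \{w \in \cH \,\vert\, 3^n\lan w,u_n\ran \to 0\}.
\]
So any linear functional that vanishes on $W$ is invariant, and it suffices to find one vector outside $W$. The vector $\sum_n 3^{-n}u_n$ will do, once some of the $u_n$ have been replaced by $-u_n$. Unlike orthogonalization, a change of sign has no effect on $\|\pi_g u_n-u_n\|$, and so leaves no errors to estimate.

For the converse, as in \cite{CHT}, we use that a fixed point vanishes on the range of $I-P$ whenever $P$ is an average of the operators $\pi_g$. There this range is shown to be dense, by self-adjointness and injectivity, and then closed, by an estimate on $\|P\|$. Here the series $\sum_k P^k$ and one identity do the same work.

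The devices we use are classical; our contribution is only to combine them into a direct proof. The choice of signs is a gliding hump argument in the tradition of Hahn and Banach, and we borrow its form, including the constants $3$ and $4$, from Sokal's proof of the uniform boundedness theorem \cite{Sokal}. Studying invariant functionals through the span of the differences is the standard method in the theory of translation invariant linear forms (see, e.g., \cite{Woodward, Saeki, Rosenblatt, Willis}), which contains close precursors of Theorem~\ref{thm:main} for translation actions on $L^p(G)$. The use of $\sum_k P^k$ in the absence of almost invariant vectors is also well known (see, e.g., \cite[Lemma 5.2]{Rosendal}).

We know of no published proof of the theorem other than that of \cite{CHT}, but one more route should be mentioned. If $S$ is a finite generating set, then the span of the differences is the range of the operator $(w_s)_{s \in S} \mapsto \sum_s (\pi_s w_s - w_s)$. One can then quote Banach's theorem that an operator is onto if and only if its adjoint is bounded below. Such reasoning is familiar in group cohomology (see, e.g., \cite{Guichardet, BN}). It leaves the analysis in both directions to the quoted theorem, which in turn rests on the open mapping theorem. The proof below quotes nothing of this kind.

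\subsection{Additional results}
In \S\ref{sec:harmonic} we observe that the same argument gives the stronger statement about harmonic points in \cite[Proposition 4]{CHT}, without its symmetry assumption. In \S\ref{sec:uncountable} we show that Theorem~\ref{thm:main} can fail for uncountable groups. Neither is needed for the proof of the theorem.

\section{Definitions}
\label{sec:definitions}

A complex Hilbert space is a real one under the real part of its inner product. This changes neither the norm nor the addition, and so affects neither side of Theorem~\ref{thm:main}. We therefore take $\cH$ to be real and $\pi$ to be orthogonal, and we abbreviate $\pi_g w$ to $gw$.

Until the end of \S\ref{sec:proofs} the group $G$ is countable. We list its elements as $g_1,g_2,\ldots$, where $g_1$ is the identity and repetitions are allowed.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of main theorem}
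The next two propositions are the two directions of Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:forward}
An almost invariant sequence in $\cH$ gives rise to a nonzero fixed point in $\bH$.
\end{proposition}

\begin{proof}
Choose unit vectors $u_1,u_2,\ldots$ one after the other, so that
\[
  \max_{i \le n}\|g_i u_n - u_n\| \le 4^{-n}
  \qquad\text{and}\qquad
  \Big\lan \sum_{k<n} 3^{-k}u_k,\; u_n \Big\ran \ge 0.
\]
The hypothesis provides a vector satisfying the first inequality, and either it or its negative satisfies both. Put
\[
  v = \sum_{k=1}^\infty 3^{-k}u_k
  \qquad\text{and}\qquad
  W = \{w \in \cH \,\vert\, 3^n\lan w,u_n\ran \to 0\}.
\]
Splitting the series into the terms $k<n$, $k=n$ and $k>n$ gives
\[
  3^n \lan v,u_n\ran \ge 0 + 1 - \sum_{k>n}3^{n-k} = \frac12,
\]
so $v$ is not in the linear subspace $W$. On the other hand, $W$ contains $g^{-1}w-w$ for all $g \in G$ and $w \in \cH$, since for all large $n$
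\[
  3^n\,|\lan g^{-1}w-w,u_n\ran| = 3^n\,|\lan w,gu_n-u_n\ran| \le (3/4)^n\|w\|.
\]
Adjoin $v$ to an algebraic basis of $W$, and extend the result to an algebraic basis of $\cH$. Let $f(w)$ be the coefficient of $v$ in the expansion of $w$. Then $f$ is linear, vanishes on $W$, and has $f(v)=1$. Hence $\varphi(w) = \frac12 f(w) + \Z$ is additive, satisfies $\varphi(g^{-1}w)=\varphi(w)$, and is nonzero at $v$.
\end{proof}

\begin{proposition}
\label{prop:converse}
A nonzero fixed point in $\bH$ gives rise to an almost invariant sequence in $\cH$.
\end{proposition}

\begin{proof}
Let $\varphi \neq 0$ be a fixed point. Given $n \ge 1$, let $Pw = \frac1n\sum_{i \le n} g_i w$. Then
\[
  \varphi(Pw) = \sum_{i \le n}\varphi\big(g_i(w/n)\big) = n\,\varphi(w/n) = \varphi(w).
\]
If $\|P\|<1$, then every $v \in \cH$ equals $w - Pw$ for $w = \sum_{k \ge 0}P^k v$, which forces $\varphi = 0$. Hence $\|P\| \ge 1$. Now, for a unit vector $u$, expanding the squares gives
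\[
  \sum_{i,j \le n}\|g_i u - g_j u\|^2 = 2n^2\big(1-\|Pu\|^2\big).
\]
Since $\|P\| \ge 1$, some unit vector $u_n$ makes the right hand side at most $1/n^2$. The terms with $j=1$ then show that $\|g_i u_n - u_n\| \le 1/n$ for all $i \le n$. Thus $(u_n)_n$ is almost invariant.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Harmonic points}
\label{sec:harmonic}
Let $\mu$ be a probability measure on $G$ whose support $S$ is finite, generates $G$ and contains the identity, and let $P_\mu w = \sum_{g \in S}\mu(g)gw$. Following \cite{CHT}, call $\varphi \in \bH$ {\em $\mu$-harmonic} if $\varphi \circ P_\mu = \varphi$.

\begin{proposition}
If some nonzero $\varphi \in \bH$ is $\mu$-harmonic, then $\pi$ has almost invariant vectors.
\end{proposition}

\begin{proof}
The geometric series in the proof of Proposition~\ref{prop:converse} shows that $\|P_\mu\| \ge 1$. For unit vectors $u$ we have
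\[
  \sum_{g,h \in S}\mu(g)\mu(h)\|gu-hu\|^2 = 2\big(1-\|P_\mu u\|^2\big),
\]
and so there are unit vectors $u_n$ with $\|gu_n-u_n\| \to 0$ for all $g \in S$. The elements $g \in G$ with this property form a subgroup, because $\|g^{-1}hu-u\| \le \|hu-u\|+\|gu-u\|$. That subgroup contains $S$, and hence is $G$.
\end{proof}

\section{An Uncountable Group}
\label{sec:uncountable}

Let $G$ be the additive group of real sequences $t = (t_n)_n$ that tend to $0$. It acts unitarily on the complex space $\cH = \ell^2(\N)$ by $(\pi_t x)_n = e^{it_n}x_n$.

\begin{claim}
This representation has almost invariant vectors, but the only fixed point in $\bH$ is $0$.
\end{claim}

\begin{proof}
The standard basis $(\delta_n)_n$ is almost invariant, as $\|\pi_t\delta_n-\delta_n\| \le |t_n|$.

Given $x \in \cH$, choose $N_1<N_2<\cdots$ with $\sum_{n \ge N_k}|x_n|^2 \le 8^{-k}$. Set $t_n=1$ for $n<N_1$, and $t_n = 2^{-k}$ for $N_k \le n<N_{k+1}$. Then $t \in G$ and $\sum_n |x_n|^2/t_n^2<\infty$. Since $|e^{it_n}-1| \ge t_n/2$, the sequence $y_n = x_n/(e^{it_n}-1)$ belongs to $\cH$. We have $x = \pi_t y-y$, and so every fixed point vanishes at $x$.
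\end{proof}

\end{document}
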